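\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}^n}
\newcommand{\SO}{SO(n)}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\mc}{^{(\mathrm{mc})}_{\mathrm{hom}}}
\newcommand{\Qh}{Q^{(1)}_{\mathrm{hom}}}
\newcommand{\Ag}{\mathcal{A}_\gamma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{\underline{Step #1.}}}

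\begin{document}
\title[Homogenization and linearization: an elementary proof]{An Elementary Proof that Homogenization and Linearization Commute in Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Neukamm showed that the multi-cell homogenization of a periodic, non-degenerate stored energy $W$ has a quadratic expansion at the identity, whose quadratic term is the homogenized second variation of $W$. They deduced that the $\Gamma$-limits for homogenization and linearization commute. We give a short proof of both results under the original hypotheses. Adding a small multiple of the null Lagrangian $(\tr A)^2-\tr(A^2)$ to $W(y,\id+A)$ produces an integrand bounded below by $c|A|^2$. The lower bound in the expansion then follows by integrating one pointwise inequality. The expansion is obtained without geometric rigidity, Korn's inequality, truncation or minimizing sequences.
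\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, connected Lipschitz domain and let $Y:=[0,1)^n$. An elastic composite of period $\eps$, deformed by $x\mapsto x+hg(x)$, has the rescaled energy
\[
 \frac1{h^2}\int_\Omega W(x/\eps,\id+h\nabla g(x))\ud x .
\]
Letting $h\to0$ linearizes the model, and letting $\eps\to0$ homogenizes it. S.~M\"uller and S.~Neukamm \cite{MN} proved that the order of the two limits does not matter. The purpose of this note is to give a simpler proof of their result.

By the work of A.~Braides \cite{B85} and S.~M\"uller \cite{M87}, homogenization replaces $W$ by the \emph{multi-cell} integrand
\[
 W\mc(F):=\inf_{k\in\N}\ \inf\Big\{\frac1{k^n}\int_{kY}W(y,F+\nabla\varphi)\ud y:\ \varphi\in W^{1,p}_\per(kY;\R^n)\Big\}.
\]
For a non-negative quadratic integrand $Q$ the relevant object is the \emph{one-cell} integrand
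\[
 \Qh(G):=\inf\Big\{\int_{Y}Q(y,G+\nabla\varphi)\ud y:\ \varphi\in W^{1,2}_\per(Y;\R^n)\Big\}.
\]
The difficulty in comparing them is that $W$ is not convex, so that arbitrarily large cells $kY$ have to be controlled.

We use the hypotheses of \cite{MN}. Let $a>0$ and $p\in(1,\infty)$. A Carath\'eodory function $W:\R^n\times\M\to[0,\infty)$, $Y$-periodic in its first variable, belongs to $\mathcal W(a,p)$ if, for a.e.\ $y$ and all $F,G\in\M$,
\begin{gather*}
 \tag{W1}\left\{\begin{aligned}&\tfrac1a|F|^p-a\le W(y,F)\le a(1+|F|^p),\\
 &|W(y,F)-W(y,G)|\le a(1+|F|^{p-1}+|G|^{p-1})|F-G|,\end{aligned}\right.\\
 \tag{W2} W(y,\id)=0,\\
 \tag{W3} W(y,F)\ge\tfrac1a\dist^2(F,\SO),
\end{gather*}
and if
\begin{equation*}
 \tag{W4}\lim_{G\to0,\ G\ne0}\ \esssup_{y\in\R^n}\frac{|W(y,\id+G)-Q(y,G)|}{|G|^2}=0 .
\end{equation*}
Here $Q$ is a $Y$-periodic Carath\'eodory function such that $Q(y,\cdot)$ is a quadratic form and $0\le Q(y,G)\le\Lambda_0|G|^2$ for some constant $\Lambda_0$. Frame indifference is not assumed.

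The first main result of \cite{MN} concerns the integrands.

\begin{theorem}\label{thm:exp}
Suppose that $W$ satisfies {\rm(W2)--(W4)}; condition {\rm(W1)} is not needed. Then
\[
 \lim_{G\to0,\ G\neq0}\frac{|W\mc(\id+G)-\Qh(G)|}{|G|^2}=0 .
\]
\end{theorem}

The second concerns the energies. Fix a closed set $\gamma\subset\partial\Omega$ with $\mathcal H^{n-1}(\gamma)>0$ and put
\[
 \Ag:=\{g\in W^{1,2}(\Omega;\R^n):\ g=0\text{ on }\gamma\}.
\]
As in \cite{MN}, we assume that $\Ag\cap W^{1,\infty}(\Omega;\R^n)$ is dense in $\Ag$. For $g\in\Ag$ let
\begin{align*}
 \I^{\eps,h}(g)&:=\frac1{h^2}\int_\Omega W(x/\eps,\id+h\nabla g)\ud x,&
 \I^{\eps}_\lin(g)&:=\int_\Omega Q(x/\eps,\nabla g)\ud x,\\
 \I^{h}_\ho(g)&:=\frac1{h^2}\int_\Omega W\mc(\id+h\nabla g)\ud x,&
 \I^{0}(g)&:=\int_\Omega \Qh(\nabla g)\ud x,
\end{align*}
and $\Psi(g):=\|g\|^2_{W^{1,2}(\Omega)}$. All five functionals are set to $+\infty$ on $L^2(\Omega;\R^n)\setminus\Ag$.

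\begin{theorem}\label{thm:diag}
Let $W\in\mathcal W(a,p)$ and $p\ge2$. Each arrow in
\begin{equation}\label{eq:diagram}
 \begin{CD}
 \I^{\eps,h}@>{(1)}>>\I^\eps_\lin\\
 @V{(2)}VV @VV{(3)}V\\
 \I^h_\ho@>>{(4)}>\I^0
 \end{CD}
\end{equation}
holds in the sense of $\Gamma$-convergence in the strong topology of $L^2(\Omega;\R^n)$. Horizontal arrows stand for $h\to0$ and vertical arrows for $\eps\to0$.
\end{theorem}

The accompanying equi-coercivity statement comes out of the same proof.

\begin{proposition}\label{prop:coer}
Under the hypotheses of Theorem~\ref{thm:diag} there is $c_1>0$, independent of $\eps$ and $h$, such that the four functionals in \eqref{eq:diagram} are bounded below by $c_1\Psi$.
\end{proposition}

In \cite{MN} the lower bound in Theorem~\ref{thm:exp} is proved along a sequence $G_k\to0$. Almost minimizers on large cells are bounded by the geometric rigidity estimate of G.~Friesecke, R.~D.~James and S.~M\"uller \cite{FJM}. Their gradients are then truncated, the energy is expanded around the linear corrector, and the truncation error is shown to vanish. A.~Gloria and S.~Neukamm \cite{GN} removed the periodicity assumption. M.~Jesenko and B.~Schmidt \cite{JS} derived these results from a general $\Gamma$-closure theorem, using geometric rigidity and the equi-integrability lemma of \cite{FMP}. Prestrained composites are treated in \cite{NR}. We stay within the setting of \cite{MN}.

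Our proof keeps from \cite{MN} the use of the linear corrector and its Euler--Lagrange equation, but it requires no estimate on the competitors in the multi-cell formula. It rests on two inequalities for matrices. The first involves the null Lagrangian
\begin{equation}\label{eq:N}
 N(A):=(\tr A)^2-\tr(A^2),
\end{equation}
and shows that $W(y,\id+A)+\mu N(A)\ge c|A|^2$ for \emph{all} $A$, with suitable $\mu,c>0$. The second says that a function with such a lower bound lies above every tangent plane of its quadratic Taylor polynomial, up to an error that depends only on the point of tangency. We take the tangent plane at the linear corrector and integrate.

\begin{remark}
Adding a null Lagrangian to remove the degeneracy caused by rotations is an idea of G.~Friesecke and F.~Theil \cite{FT} and of S.~Conti, G.~Dolzmann, B.~Kirchheim and S.~M\"uller \cite{CDKM}. It was brought to homogenization by S.~Neukamm and M.~Sch\"affner \cite{NS}, whose work is the closest to ours. They construct a convex lower bound matching $W+\mu\det$ near $\SO$ and obtain an expansion in a whole neighborhood of $\SO$. This requires frame indifference, $C^3$-regularity, growth of order $p\ge n$ and regularity of the microstructure, none of which is available here. The form $\frac12N(A)$ is the quadratic part of $\det(\id+A)$. For $n=2$, Lemma~\ref{lem:null} below is thus essentially the determinant inequality used in \cite{CDKM,NS}. For $n\ge3$ the point is that the quadratic part alone suffices, and that it can be absorbed by (W3). The form $N$ is also familiar from the classical proof of Korn's first inequality, and quadratic null Lagrangians are a known tool for proving rigidity of other sets of matrices, see \cite{Sv,Bo}.
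\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:exp} uses nothing beyond the Lax--Milgram lemma, basic facts on Sobolev spaces and dominated convergence. For Theorem~\ref{thm:diag} we quote two general results that are also quoted in \cite{MN}: the Braides--M\"uller homogenization theorem, and the estimate of \cite{FJM}. The latter serves only to handle the partial boundary condition, and is not needed if $\gamma=\partial\Omega$. The theorem of K.~Zhang \cite{Z} on the quasiconvex envelope of $\dist^2(\cdot,\SO)$, which enters \cite{MN} through the coercivity of $\I^h_\ho$, is not used.
\end{remark}

Section~\ref{sec:point} contains the two pointwise inequalities, and Section~\ref{sec:exp} the proof of Theorem~\ref{thm:exp}. Sections~\ref{sec:coer} and~\ref{sec:lin} treat coercivity and linearization. In Section~\ref{sec:diag} we prove Theorem~\ref{thm:diag} and Proposition~\ref{prop:coer}.

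\subsubsection*{Notation}
$\M$ is the space of real $n\times n$ matrices with the norm $|A|^2=\tr(A^TA)$, and $W^{1,p}_\per(kY;\R^n)$ is the space of $k\mathbb Z^n$-periodic maps in $W^{1,p}_{\rm loc}(\R^n;\R^n)$. For a quadratic form $P$ we write $P(A,B)$ for the symmetric bilinear form with $P(A,A)=P(A)$, and $P(y;A,B)$ if $P$ depends on $y$.

A \emph{modulus} is a non-decreasing function $\rho:[0,\infty)\to[0,\infty]$ with $\rho(0)=\lim_{t\to0}\rho(t)=0$. Conditions (W2) and (W4) provide a modulus $\rho$ such that
\begin{equation}\label{eq:mod}
 |W(y,\id+A)-Q(y,A)|\le\rho(|A|)|A|^2\qquad\text{for a.e.\ $y$ and all }A\in\M .
\end{equation}
Indeed, let $\rho(t)$ be the supremum over $0<|G|\le2t$ of the essential supremum in (W4). The exceptional null set can be chosen independently of $A$, by continuity in $A$ and the separability of $\M$.

\section{Two pointwise inequalities}\label{sec:point}

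We first record that $N$ is a null Lagrangian: for $k\in\N$, $G\in\M$ and $\varphi\in W^{1,2}_\per(kY;\R^n)$,
\begin{equation}\label{eq:null}
 \frac1{k^n}\int_{kY}N(G+\nabla\varphi)\ud y=N(G).
\end{equation}
The mixed term vanishes because $\nabla\varphi$ has mean zero. For smooth $\varphi$, two integrations by parts give $\int_{kY}\partial_i\varphi_i\,\partial_j\varphi_j=\int_{kY}\partial_j\varphi_i\,\partial_i\varphi_j$, so that $\int_{kY}N(\nabla\varphi)=0$. The general case follows by density.

\begin{lemma}\label{lem:null}
There is a constant $C_n>0$ such that
\[
 |A|^2\le 2N(A)+C_n\dist^2(\id+A,\SO)\qquad\text{for all }A\in\M .
\]
\end{lemma}

\begin{proof}
Suppose first that $A=R-\id$ with $R\in\SO$. By the normal form of a rotation, $\R^n$ is the orthogonal sum of a subspace on which $R$ is the identity and of planes on which $R$ rotates by angles $\theta_j$. (The eigenvalue $-1$ has even multiplicity, since $\det R=1$.) On the $j$-th plane the matrix $A^TA=-(A+A^T)$ acts as multiplication by $t_j:=2-2\cos\theta_j\ge0$. Hence
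\begin{equation}\label{eq:tj}
 |A|^2=2\sum_jt_j,\qquad \tr A=-\sum_jt_j ,
\end{equation}
and $\tr(A^2)=\frac12|A+A^T|^2-|A|^2=\sum_jt_j^2-|A|^2$. Therefore
\[
 N(A)-|A|^2=\Big(\sum_jt_j\Big)^2-\sum_jt_j^2\ge0 .
\]

For general $A$, choose $E$ with $\id+A-E\in\SO$ and $|E|=\dist(\id+A,\SO)$. We have just shown that the quadratic form $S:=N-|\cdot|^2$ satisfies $S(A-E)\ge0$. By Young's inequality,
\[
 N(A)-|A|^2=S(A)\ge 2S(A,E)-S(E)\ge-\tfrac12|A|^2-\tfrac12C_n|E|^2
\]
for a constant $C_n$ depending only on $n$.
\end{proof}

The second inequality is an approximate version of the Fenchel--Young inequality. Its error term does not involve $A$.

\begin{lemma}\label{lem:tan}
Let $c,\Lambda>0$ and let $\rho$ be a modulus. There is a bounded modulus $r$ with the following property. If $P$ is a quadratic form on $\M$ and $V:\M\to\R$ is a function such that
\[
 0\le P(A)\le\Lambda|A|^2,\qquad V(A)\ge c|A|^2,\qquad |V(A)-P(A)|\le\rho(|A|)|A|^2
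\]
for all $A\in\M$, then
\begin{equation}\label{eq:tan}
 V(A)\ge P(B)+2P(B,A-B)-r(|B|)|B|^2\qquad\text{for all }A,B\in\M .
\end{equation}
\end{lemma}

\begin{proof}
Put $K:=2\Lambda/c$ and $r(t):=K^2\min\{\Lambda,\rho(Kt)\}$. The affine function $\ell(A):=P(B)+2P(B,A-B)$ satisfies
\[
 \ell(A)=2P(A,B)-P(B)\le2\Lambda|A||B|,\qquad \ell(A)=P(A)-P(A-B)\le P(A).
\]
If $|A|\ge K|B|$, then $V(A)\ge c|A|^2\ge2\Lambda|A||B|\ge\ell(A)$. If $|A|<K|B|$, then, as $V\ge0$,
\[
 \ell(A)-V(A)\le P(A)-V(A)\le\min\{\Lambda,\rho(|A|)\}|A|^2\le r(|B|)|B|^2.\qedhere
\]
\end{proof}

\section{Expansion of the homogenized integrand. Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

Set $\mu:=2/(aC_n)$ and
\[
 V(y,A):=W(y,\id+A)+\mu N(A),\qquad P(y,A):=Q(y,A)+\mu N(A).
\]
By (W3) and Lemma~\ref{lem:null} we have $V(y,A)\ge\frac\mu2|A|^2$. By \eqref{eq:mod} we have $|V(y,A)-P(y,A)|\le\rho(|A|)|A|^2$. In particular $P(y,A)=\lim_{t\to0}t^{-2}V(y,tA)$, and so
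\[
 \tfrac\mu2|A|^2\le P(y,A)\le\Lambda|A|^2
\]
for some constant $\Lambda$. Thus Lemma~\ref{lem:tan} applies to $V(y,\cdot)$ and $P(y,\cdot)$ for a.e.\ $y$, with a bounded modulus $r$ that is independent of $y$.

\step{1} (The linear corrector). By the Lax--Milgram lemma, for each $G\in\M$ there is a unique $\varphi_G\in W^{1,2}_\per(Y;\R^n)$ of mean zero such that $B_G:=G+\nabla\varphi_G$ satisfies
\begin{equation}\label{eq:EL}
 \int_{kY}P(y;B_G,\nabla\psi)\ud y=0\qquad\text{for all }\psi\in W^{1,2}_\per(kY;\R^n)
\end{equation}
with $k=1$. Then \eqref{eq:EL} holds for every $k\in\N$: by periodicity, the integral equals $\int_YP(y;B_G,\nabla\bar\psi)\ud y$, where $\bar\psi:=\sum_{z\in\{0,\dots,k-1\}^n}\psi(\cdot+z)$ is $Y$-periodic. Since $B_G$ is linear in $G$, there is $b\in L^2(Y)$ with $|B_G(y)|\le b(y)|G|$ for all $G$.

For $\varphi\in W^{1,2}_\per(kY;\R^n)$, identities \eqref{eq:null} and \eqref{eq:EL} give
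\begin{multline}\label{eq:pyth}
 \frac1{k^n}\int_{kY}Q(y,G+\nabla\varphi)\ud y\\
 =\int_YP(y,B_G)\ud y-\mu N(G)+\frac1{k^n}\int_{kY}P(y,\nabla\varphi-\nabla\varphi_G)\ud y .
\end{multline}
So $\varphi_G$ minimizes the left-hand side for every $k$, and
\begin{equation}\label{eq:Qh}
 \Qh(G)=\int_YQ(y,B_G)\ud y=\int_YP(y,B_G)\ud y-\mu N(G).
\end{equation}
In particular, $\Qh$ is a non-negative quadratic form.

\step{2} (Lower bound). Let $\varphi\in W^{1,p}_\per(kY;\R^n)$ be a competitor of finite energy for $W\mc(\id+G)$. By (W3) it belongs to $W^{1,2}_\per(kY;\R^n)$. Apply \eqref{eq:tan} with $A=G+\nabla\varphi(y)$ and $B=B_G(y)$, and average over $kY$. The term $2P(B,A-B)$ drops out by \eqref{eq:EL}, which leaves
\[
 \frac1{k^n}\int_{kY}V(y,G+\nabla\varphi)\ud y\ge\int_YP(y,B_G)\ud y-\int_Yr(|B_G|)|B_G|^2\ud y .
\]
Subtract $\mu N(G)$, use \eqref{eq:null} and \eqref{eq:Qh}, and take the infimum over $\varphi$ and $k$. The result is
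\[
 W\mc(\id+G)\ge\Qh(G)-|G|^2\int_Yr\big(|G|\,b(y)\big)\,b(y)^2\ud y .
\]
The last integral tends to zero as $G\to0$, by dominated convergence.

\step{3} (Upper bound). As in \cite{MN}, we test with a smoothed corrector. Let $\eta>0$. Approximating $\varphi_G$ for $G$ in a basis of $\M$ and extending linearly, we find smooth $Y$-periodic maps $\psi_G$ and a constant $M=M(\eta)$ such that
\[
 \int_YP(y,\nabla\psi_G-\nabla\varphi_G)\ud y\le\eta|G|^2,\qquad \sup_Y|G+\nabla\psi_G|\le M|G|
\]
for all $G$. By \eqref{eq:mod}, \eqref{eq:pyth} and \eqref{eq:Qh},
\begin{align*}
 W\mc(\id+G)&\le\int_YW(y,\id+G+\nabla\psi_G)\ud y\\
 &\le\Qh(G)+\big(\eta+M^2\rho(M|G|)\big)|G|^2 .
\end{align*}
Letting first $G\to0$ and then $\eta\to0$ completes the proof of Theorem~\ref{thm:exp}.\qed

\section{Coercivity of the nonlinear energy}\label{sec:coer}

Only one of the four functionals has to be estimated directly. The other three will inherit the bound as $\Gamma$-limits.

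\begin{lemma}\label{lem:coer}
If {\rm(W3)} holds, there is $c_1>0$ such that $\I^{\eps,h}\ge c_1\Psi$ for all $\eps,h>0$.
\end{lemma}

If $\gamma=\partial\Omega$, this follows by integrating Lemma~\ref{lem:null} with $A=h\nabla g$ and using Poincar\'e's inequality, because $\int_\Omega N(\nabla g)=0$ for $g\in W^{1,2}_0(\Omega;\R^n)$. For general $\gamma$ the lemma is due to G.~Dal~Maso, M.~Negri and D.~Percivale \cite{DNP}. We give a short version of their argument, which starts from the following estimate.

\begin{theorem}[{\cite[Theorem 3.1]{FJM}}]\label{thm:FJM}
There is $C=C(\Omega)$ such that for every $u\in W^{1,2}(\Omega;\R^n)$ some $R\in\SO$ satisfies
\[
 \int_\Omega|\nabla u-R|^2\ud x\le C\int_\Omega\dist^2(\nabla u,\SO)\ud x .
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:coer}]
Constants $C$ depend only on $\Omega$ and $\gamma$. Let $g\in\Ag$ and $D:=\int_\Omega\dist^2(\id+h\nabla g,\SO)\ud x$. Let $R$ be the rotation that Theorem~\ref{thm:FJM} assigns to $x+hg(x)$, and put $A:=R-\id$. Choose $z\in\R^n$ so that $v(x):=hg(x)-Ax-z$ has mean zero. Then $\|\nabla v\|_{L^2}^2\le CD$. Since $g=0$ on $\gamma$, the trace and Poincar\'e inequalities give
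\[
 \int_\gamma|A(x-\bar x)|^2\ud\mathcal H^{n-1}\le\int_\gamma|Ax+z|^2\ud\mathcal H^{n-1}=\int_\gamma|v|^2\ud\mathcal H^{n-1}\le CD,
\]
where $\bar x$ is the barycenter of $\gamma$.

Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $\int_\gamma(x-\bar x)\otimes(x-\bar x)\ud\mathcal H^{n-1}$, with orthonormal eigenvectors $\nu_i$. We have $\lambda_{n-1}>0$, because affine subspaces of dimension $n-2$ are $\mathcal H^{n-1}$-null. By \eqref{eq:tj}, no eigenvalue of $A^TA$ exceeds $\frac12|A|^2$. Hence
\[
 \int_\gamma|A(x-\bar x)|^2\ud\mathcal H^{n-1}=\sum_{i=1}^n\lambda_i|A\nu_i|^2\ge\lambda_{n-1}\big(|A|^2-|A\nu_n|^2\big)\ge\tfrac12\lambda_{n-1}|A|^2 .
\]
Thus $|A|^2\le CD$, and $h\nabla g=\nabla v+A$ satisfies $\|h\nabla g\|^2_{L^2}\le CD$. Poincar\'e's inequality in $\Ag$ and (W3) conclude the proof.
\end{proof}

\section{Linearization}\label{sec:lin}

The next statement is the linearization theorem of \cite{DNP}, in essentially the form given in \cite{MN}. Its lower bound is a second application of Lemma~\ref{lem:tan}. Here and in Section~\ref{sec:diag} we make an integrand coercive by adding $\delta|A|^2$, a standard device that is also used in \cite{JS}.

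\begin{proposition}\label{prop:lin}
Let $U,q:\Omega\times\M\to[0,\infty)$ be Carath\'eodory functions, with $q(x,\cdot)$ a quadratic form. Suppose that, for a constant $\Lambda$ and a modulus $\rho$,
\[
 q(x,A)\le\Lambda|A|^2,\qquad|U(x,\id+A)-q(x,A)|\le\rho(|A|)|A|^2
\]
for a.e.\ $x$ and all $A$. For $g\in\Ag$ let
\[
 \E^h(g):=\frac1{h^2}\int_\Omega U(x,\id+h\nabla g)\ud x,\qquad\E(g):=\int_\Omega q(x,\nabla g)\ud x,
\]
and let both be $+\infty$ otherwise. If $\E^h\ge c_1\Psi$ for some $c_1>0$ and all $h>0$, then $\E^h$ $\Gamma$-converges to $\E$ in $L^2(\Omega;\R^n)$ as $h\to0$.
\end{proposition}

\begin{proof}
\step{1} (Upper bound). For Lipschitz $g\in\Ag$ we have $\E^h(g)\to\E(g)$. Such maps are dense in $\Ag$, the functional $\E$ is continuous on $\Ag$, and the upper $\Gamma$-limit is lower semicontinuous. So the upper $\Gamma$-limit is at most $\E$.

\step{2} (Lower bound). Let $g_h\to g$ in $L^2$. Passing to a subsequence, we may assume that $\E^h(g_h)$ is bounded and converges to its lower limit. Then $\Psi(g_h)\le M$ for some $M$, so $g_h\rightharpoonup g$ in $W^{1,2}$ and $g\in\Ag$. Fix $\delta>0$. Apply Lemma~\ref{lem:tan} to $V:=U(x,\id+\cdot)+\delta|\cdot|^2$ and $P:=q(x,\cdot)+\delta|\cdot|^2$, with $A=h\nabla g_h$ and $B=h\nabla g$. Dividing by $h^2$ and integrating, we get
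\[
 \E^h(g_h)+\delta M\ge\E(g)+2\int_\Omega P(x;\nabla g,\nabla g_h-\nabla g)\ud x-\int_\Omega r(h|\nabla g|)|\nabla g|^2\ud x .
\]
As $h\to0$, the first integral vanishes by weak convergence and the second by dominated convergence. Now let $\delta\to0$.
\end{proof}

\section{The commutative diagram. Proof of Theorem~\ref{thm:diag} and Proposition~\ref{prop:coer}}\label{sec:diag}

We use the non-convex homogenization theorem in its standard form with boundary values.

\begin{theorem}[\cite{B85,M87}; see also {\cite[Chapters 11 and 14]{BD}}]\label{thm:hom}
Let $f:\R^n\times\M\to[0,\infty)$ be a Carath\'eodory function that is $Y$-periodic in its first variable and satisfies {\rm(W1)} with $p\in(1,\infty)$. Then $f\mc$ is continuous and satisfies the growth bounds in {\rm(W1)}. Moreover, for $u\in W^{1,p}(\Omega;\R^n)$ and $\eps\to0$:
\begin{enumerate}
\item[(i)] if $u_\eps\rightharpoonup u$ in $W^{1,p}$, then
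\[
 \liminf_{\eps\to0}\int_\Omega f(x/\eps,\nabla u_\eps)\ud x\ge\int_\Omega f\mc(\nabla u)\ud x;
\]
\item[(ii)] there are $u_\eps\in u+W^{1,p}_0(\Omega;\R^n)$ with $u_\eps\to u$ in $L^p$ and
\[
 \lim_{\eps\to0}\int_\Omega f(x/\eps,\nabla u_\eps)\ud x=\int_\Omega f\mc(\nabla u)\ud x.
\]
\end{enumerate}
\end{theorem}

\step{1} (Arrows (1) and (2)). Arrow (1) is Proposition~\ref{prop:lin} with $U(x,F)=W(x/\eps,F)$. The hypotheses hold by \eqref{eq:mod} and Lemma~\ref{lem:coer}.

For (2), fix $h$. If $g_\eps\to g$ in $L^2$ and $\I^{\eps,h}(g_\eps)$ is bounded, then $(g_\eps)$ is bounded in $W^{1,p}$ by (W1) and Poincar\'e's inequality. Hence $g_\eps\rightharpoonup g$ in $W^{1,p}$ and $g\in\Ag$. Part (i), applied to $x+hg_\eps(x)$, gives the lower bound. If $\I^h_\ho(g)<\infty$, then $g\in\Ag\cap W^{1,p}$ by the growth of $W\mc$. Part (ii), applied to $x+hg(x)$, gives a recovery sequence. It lies in $\Ag$ and converges in $L^2$, since $p\ge2$.

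The functional $\Psi$ is lower semicontinuous in $L^2$, so the bound of Lemma~\ref{lem:coer} passes to $\Gamma$-limits. Therefore
\begin{equation}\label{eq:inherit}
 \I^\eps_\lin\ge c_1\Psi\quad\text{and}\quad\I^h_\ho\ge c_1\Psi\qquad\text{for all }\eps,h>0 .
\end{equation}

\step{2} (Arrow (3)). This is classical, and also follows quickly from Theorem~\ref{thm:hom}. For $\delta>0$ the integrand $Q_\delta(y,A):=Q(y,A)+\delta|A|^2$ satisfies (W1) with $p=2$ and a suitable constant. By \eqref{eq:pyth} and \eqref{eq:Qh}, and by testing with $\varphi_G$,
\[
 \Qh(G)\le(Q_\delta)\mc(G)\le\Qh(G)+\delta\|b\|^2_{L^2(Y)}|G|^2 .
\]
If $g_\eps\to g$ in $L^2$ and $\I^\eps_\lin(g_\eps)$ is bounded, then $\Psi(g_\eps)\le M$ for some $M$ by \eqref{eq:inherit}. So $g_\eps\rightharpoonup g$ in $W^{1,2}$ and $g\in\Ag$, and part (i) for $Q_\delta$ yields
\[
 \liminf_{\eps\to0}\I^\eps_\lin(g_\eps)+\delta M\ge\I^0(g).
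\]
By part (ii) for $Q_\delta$, the upper $\Gamma$-limit of $\I^\eps_\lin$ at $g\in\Ag$ is at most $\I^0(g)+\delta\|b\|_{L^2(Y)}^2\Psi(g)$. Letting $\delta\to0$ in both bounds proves (3). It follows that $\I^0\ge c_1\Psi$ as well, which completes the proof of Proposition~\ref{prop:coer}.

\step{3} (Arrow (4)). The function $W\mc$ is continuous and non-negative, it vanishes at $\id$ by (W2), and $\Qh$ is a non-negative quadratic form. By Theorem~\ref{thm:exp} there is a modulus $\rho'$ with
\[
 |W\mc(\id+A)-\Qh(A)|\le\rho'(|A|)|A|^2\qquad\text{for all }A\in\M .
\]
In view of \eqref{eq:inherit}, Proposition~\ref{prop:lin} applies with $U=W\mc$ and $q=\Qh$. This gives (4) and proves Theorem~\ref{thm:diag}.\qed

\end{document}
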